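# COMPACTIFIED JACOBIANS WITH NEGATIVE EULER CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

We show in this note that the compactified Jacobian of a rational curve can have negative Euler characteristic. Let $C$ be an integral projective complex curve, and let $\bar JC$ be the projective scheme of all torsion free sheaves of rank $1$ and degree $0$ on $C$ ([AK]). The number $e(\bar JC)$ is the weight given to $C$ in the Yau–Zaslow count ([YZ], [B]). Beauville proved that it vanishes unless $C$ is rational. For a rational curve with planar singularities, Fantechi, Göttsche and van Straten identified it with the multiplicity of the $\delta$-constant stratum, so it is positive ([FGS]; see also [Z]). It is also positive for monomial singularities, planar or not, where it counts the fixed points of a torus, and whenever $\bar JC$ is paved by affine spaces, as in [P]. As far as we know, it was not known whether it is positive for every rational curve.

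The answer is negative. A subspace $P$ of dimension $m$ of $\mathbf C[t]/(t^n)$ defines a rational curve $C_P$ of arithmetic genus $n+m-1$ with a single singular point, which is unibranch. For fixed $k\ge 0$, for $n=4m-7-k$ and for general $P$, we prove that
$$2^{-n}\,e(\bar JC_P)=\frac12+\frac{(-4)^k}{8\pi\,k!}\,m^{k-3}\bigl(1+O(1/m)\bigr).$$
This is negative when $k\ge5$ is odd and $m$ is large, and it gives examples in every large genus. These curves are not Gorenstein. We do not decide the question for Gorenstein curves or for space curves, nor whether the value $0$ occurs.

The singularities are of the kind used by Mumford in [M]. Their modules are described, up to affine spaces, by the subrepresentations of a representation of a Kronecker quiver. A single quiver Grassmannian may have negative Euler characteristic ([DWZ]), but here we must add the contributions of all dimension vectors, and the trivial ones already give $2^{n-1}$. The remaining significant term comes from the quadrics of rank $4$ that contain a curvilinear scheme of length $n$ in $\mathbf P^{m-1}$. We compute it on a smooth compactification.

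We use freely that $e$ is additive on constructible sets, and that $e(X)=c\,e(X')$ when all fibers of a morphism $X\to X'$ have Euler characteristic $c$.

## 1. The curves $C_P$

Set $\Lambda_n=\mathbf C[t]/(t^n)$. The *order* of a non-zero element is its $t$-adic valuation. A vector subspace of $\Lambda_n$ is *unital* if it contains a unit. Orthogonals are taken for the non-degenerate form that sends $(u,v)$ to the coefficient of $t^{n-1}$ in $uv$.

Let $P\subset\Lambda_n$ be a subspace of dimension $m$. Then
$$R_P=\mathbf C+t^nP^\perp$$
is a subalgebra of $\Lambda_{2n}$ of codimension $n+m-1$. Let $\nu:\mathbf P^1\to C_P$ be the pinching that replaces the local ring of $\mathbf P^1$ at $t=0$ by the inverse image of $R_P$. Let $Z(P)$ be the variety of pairs $(U,V)$ of subspaces of $\Lambda_n$, of all dimensions, such that $U$ is unital and $UV\subset P$.

**Proposition 1.1.–** *One has $e(\bar JC_P)=e(Z(P))$.*

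*Proof.* We begin with the usual description of $\bar JC_P$ by submodules (cf. [B]). Let $F$ be torsion free of rank $1$, and let $\mathcal O(d)$ be the quotient of $\nu^*F$ by its torsion. Then $F(-d\infty)$ embeds in $\nu_*\mathcal O_{\mathbf P^1}$, and the embedding is canonical up to a scalar. Its image is everything away from $0$. Its stalk at $0$ contains a unit, hence all multiples of $t^{2n}$. It is therefore determined by a unital $R_P$-submodule $I$ of $\Lambda_{2n}$.

Conversely, such an $I$ defines a subsheaf of $\nu_*\mathcal O_{\mathbf P^1}$, and exactly one of its twists by multiples of $\infty$ has degree $0$. This gives a bijective morphism from the variety of unital submodules, of all dimensions, to $\bar JC_P$.

For any subspace $I\subset\Lambda_{2n}$, let $U$ be its image in $\Lambda_n$, and define $V\subset\Lambda_n$ by
$$I\cap t^n\Lambda_{2n}=t^nV^\perp .$$
The subspaces with given $(U,V)$ form the affine space $\operatorname{Hom}(U,\Lambda_n/V^\perp)$. They are unital if and only if $U$ is. They are submodules if and only if $P^\perp U\subset V^\perp$, which means $UV\subset P$. ∎

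The variety of all subspaces of a vector space of dimension $r$ has Euler characteristic $2^r$. The unital subspaces of a unital space of dimension $r$ therefore contribute $2^r-2^{r-1}=2^{r-1}$. In particular, $e(Z(0))=2^{n-1}$.

Set $P'=\{u\in\Lambda_{n-1}\mid tu\in P\}$. Let $Z^*(P)\subset Z(P)$ be the set of pairs for which $U$ and $V$ are both unital and of dimension at least $2$.

**Proposition 1.2.–** *If $n\ge2$ and $P$ is unital, then*
$$e(Z(P))=2\,e(Z(P'))+2^m-1+e(Z^*(P)).$$

*Proof.* Suppose first that $V$ is not unital, and write $V=tV'$ with $V'\subset\Lambda_{n-1}$. Let $\bar U$ be the image of $U$ in $\Lambda_{n-1}$. Then $(U,V)$ is in $Z(P)$ if and only if $(\bar U,V')$ is in $Z(P')$. The subspaces $U$ with given image form the disjoint union of a point and an affine space. These pairs contribute $2\,e(Z(P'))$.

Suppose now that $V$ is unital. The unital lines $U=\mathbf Cu$ form an affine space, and for each of them $V$ is any unital subspace of $u^{-1}P$. The pairs with $\dim U=1$ thus contribute $2^{m-1}$, and so do those with $\dim V=1$. The pairs of two lines, which have been counted twice, contribute $1$. What is left is $Z^*(P)$. ∎

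## 2. The variety $Z^*(P)$ for general $P$

From now on, $n\ge3m$ and $P$ is general in the Grassmannian of $m$-dimensional subspaces of $\Lambda_n$.

**Lemma 2.1.–** *The space $P$ has the following properties.*

a) *Its non-zero elements have order less than $m$.*

b) *The kernel of the multiplication map $S^2P\to\Lambda_n$ contains no non-zero element of rank at most $3$.*

c) *It contains no subspace of dimension $6$ of the form $W+zW$, with $\dim W=3$ and $z\in\Lambda_n$.*

*Proof.* Item a) says that $P$ is a complement of $t^m\Lambda_n$, which is a non-empty open condition. It implies that the product of two non-zero elements of $P$ is non-zero. This proves b) in rank at most $2$.

The spaces $P$ that contain a given subspace of dimension $q\le m$ have codimension $q(n-m)$ in the Grassmannian. A general $P$ therefore contains no member of a family of $q$-dimensional subspaces that depends on fewer than $q(n-m)$ parameters.

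An element of rank $3$ in the kernel gives linearly independent $p_1,p_2,p_3\in P$ with $p_1p_3=p_2^2$. Consider all such triples in $\Lambda_n$ with $p_1$ of order $j$. There are $n-j$ parameters for $p_1$, at most $n$ for $p_2$, and then $j$ for $p_3$. Since scaling the triple does not change its span, the spans depend on fewer than $2n$ parameters. As $2n\le3(n-m)$, this proves b).

The subspaces in c) depend on at most $3(n-3)+n$ parameters, and this is less than $4n\le6(n-m)$. ∎

**Proposition 2.2.–** *For any $(U,V)$ in $Z^*(P)$, both $U$ and $V$ have dimension $2$, and the multiplication $U\otimes V\to P$ is injective.*

*Proof.* Choose a unit $v\in V$ and a non-zero $z\in t\Lambda_n$ such that $vz\in V$. Set $W=vU$. Both $W$ and $zW$ lie in $P$. Since $W$ is unital, $z$ has order less than $m$. By a), multiplication by $z$ is then injective on $P$.

Suppose that $w'=zw$ with $w,w'\in W$ non-zero. Then $w,w',zw'$ are non-zero elements of $P$ of distinct orders, and $w\cdot zw'=w'^2$. This contradicts b), so the sum $W+zW$ is direct. By c), $U$ has dimension $2$, and by symmetry so has $V$. Finally, $UV=W\oplus zW$ has dimension $4$. ∎

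Let $x(m,n)$ be the value of $e(Z^*(P))$ for general $P$. It vanishes for $m<4$. If $m\ge1$, the space $P$ is unital and $P'$ is a general subspace of dimension $m-1$ of $\Lambda_{n-1}$. We write $P^{(j)}\subset\Lambda_{n-j}$ for the result of $j$ such steps. Propositions 1.1 and 1.2 give
$$e(\bar JC_P)=2^{n-1}+(m-1)2^m+1+\sum_{j=0}^{m}2^j\,x(m-j,n-j).$$
Set
$$y(m,n)=\sum_{j=0}^{m}x(m-j,n-j).$$
The formula becomes
$$e(\bar JC_P)=2^{n-1}+(m-1)2^m+1+y(m,n)+\sum_{j=1}^{m}2^{j-1}\,y(m-j,n-j).\tag{$*$}$$

## 3. A smooth compactification

Assume $m\ge4$. A pair in $Z^*(P)$ gives a $2\times2$ matrix with entries in $P$ whose determinant vanishes in $\Lambda_n$. We first construct a smooth projective moduli space for such matrices, with an auxiliary line.

Consider the quiver representations
$$p:A\to E\otimes P,\qquad \lambda:E\to Q,\qquad \dim(A,E,Q)=(2,2,1).$$
Call one *stable* if every proper non-zero subrepresentation, of dimensions $(i,j,l)$, satisfies $3i<2j+2l$. Equality cannot occur for such dimensions. The quiver has no oriented cycles and the dimension vector is indivisible. By [K], the stable representations therefore have a smooth projective fine moduli space $M$, of dimension $4m-6$. We denote the universal bundles by $A,E,Q$ as well.

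Stability implies that $\lambda\ne0$ and that, in any bases, $p$ has no zero row and no zero column. By unique factorization, $\det p$ is then non-zero in $S^2P$. It has rank $4$ exactly when the four entries of $p$ are linearly independent. Let $M^0\subset M$ be the open set where this holds. Conversely, any $(p,\lambda)$ with independent entries and $\lambda\neq0$ is stable, because a subrepresentation with $i\ge1$ has $j=2$ and $l=1$.

Let $B\to M$ be the bundle of chains of $\mathbf C[[t]]$-lattices
$$E[[t]]=L_0\supset L_1\supset\cdots\supset L_n,\qquad \dim L_{i-1}/L_i=1 .$$
Its fiber is the Bott–Samelson resolution of a Schubert variety in the affine Grassmannian of $\mathrm{GL}_2$. We use it to compute Chern classes of an open stratum, as is done in [AM] for Schubert cells.

Choosing $L_i$ amounts to choosing a quotient line of $L_{i-1}/tL_{i-1}$, so $B$ is a tower of $n$ $\mathbf P^1$-bundles. For $2\le i\le n$, the divisor $D_i=\{L_i=tL_{i-2}\}$ is the inverse image of a section of the $i$-th bundle. Hence $D=\bigcup D_i$ has simple normal crossings.

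A chain lies outside $D$ if and only if it is a path without backtracking in the tree of lattices, that is, if and only if $L_0/L_n$ is cyclic. It is then determined by $L=L_n/t^nL_0$, which can be any free direct summand of rank $1$ of $E\otimes\Lambda_n$.

The inclusion $P\subset\Lambda_n$ turns $p$ into a section of the bundle
$$\mathcal F=\operatorname{Hom}(A,L_0/L_n),$$
of rank $2n$ on $B$. Let $Y$ be its zero scheme.

**Proposition 3.1.–** *The projective scheme $Y$ is empty or smooth of codimension $2n$ in $B$, and it is transverse to all intersections of the $D_i$. One has $e(Y\smallsetminus D)=2\,y(m,n)$.*

*Proof.* At a point of $Y$, both columns of $p$ lie in a lattice of colength $n$, so $\det p$ vanishes in $\Lambda_n$. By lemma 2.1 b), $Y$ lies over $M^0$.

View $P$ as a fixed vector space and let the linear map $P\to\Lambda_n$ vary. Over $M^0$ the four entries of $p$ can be sent to arbitrary elements of $\Lambda_n$, so the resulting sections generate $\mathcal F$ there. Bertini's theorem gives the first assertion.

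Consider a point of $M^0$, and let $j$ be the smallest order of an entry of $p$. Write $p=t^jp'$, where $p'$ has entries in $P^{(j)}$ and one of them is a unit. A summand $L$ contains the columns of $p$ if and only if its reduction modulo $t^{n-j}$ contains those of $p'$. This is possible if and only if $\det p'=0$ in $\Lambda_{n-j}$. In that case the reduction of $L$ is the image of $p'$, and the possible $L$ form an affine space of dimension $j$. Let $X_j\subset M^0$ be the set of points with this value of $j$ and with $\det p'=0$. We get
$$e(Y\smallsetminus D)=\sum_j e(X_j).$$

Now take $(U,V)\in Z^*(P^{(j)})$ and a line $\ell\subset U$. Set $A=V$, $E=U^*$ and $Q=\ell^*$, and let $p'$ be the multiplication. By proposition 2.2, this is a point of $X_j$.

A matrix over $\Lambda_{n-j}$ with a unit entry and zero determinant is the product of a column and a row, uniquely up to a unit. The map $(U,V,\ell)\mapsto(p,\lambda)$ is therefore onto $X_j$. Its fibers are the orbits of the unipotent group $1+t\Lambda_{n-j}$, acting by $(gU,g^{-1}V,g\ell)$, so they are affine spaces. Thus $e(X_j)=2\,x(m-j,n-j)$. ∎

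Define rational cohomology classes on $M$ by
$$h=\tfrac12\bigl(c_1(E)-c_1(A)\bigr),\qquad a=c_1(Q)-\tfrac12c_1(E),\qquad b^2=\tfrac14c_1(A)^2-c_2(A),$$
and set $H=2h$. The bundle $G=\operatorname{Hom}(A,E)$ has Chern roots $h\pm a\pm b$. In the Grothendieck group, $T_M=G^{\oplus m}+\operatorname{Hom}(E,Q)-\operatorname{End}A-\operatorname{End}E$, so
$$c(T_M)=\frac{(1+2a)\,c(G)^m}{(1-4a^2)(1-4b^2)} .$$
Set also
$$f(\xi)=\frac{(h+\xi)^2-b^2}{(1+h+\xi)^2-b^2},\qquad
\tau=\frac{(1+2a)f(a)-(1-2a)f(-a)}{2a},\qquad \gamma=f(a)f(-a).$$
Both $\tau$ and $\gamma$ are power series in $h,a^2,b^2$ that do not depend on $m$ or $n$. The series $\gamma$ starts in degree $4$. Since
$$(1+2\xi)f(\xi)=\bigl((h+\xi)^2-b^2\bigr)(1-2h+\cdots),$$
we have $\tau=H-H^2+\cdots$, where the dots stand for terms of higher degree.

**Proposition 3.2.–** *One has*
$$2\,y(m,n)=\int_M c(T_M)\sum_{0\le j\le n/2}(-1)^j\frac{n}{n-j}\binom{n-j}{j}\gamma^j\,\tau^{n-2j}.$$

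*Proof.* Proposition 3.1 and the logarithmic Gauss–Bonnet formula give
$$2\,y(m,n)=\int_B c\bigl(T_B(-\log D)\bigr)\,\frac{c_{2n}(\mathcal F)}{c(\mathcal F)} .$$
Set $\xi_i=c_1(L_{i-1}/L_i)-\frac12c_1(E)$. The filtration of $\mathcal F$ by the $L_i$ shows that the last factor is $\prod_i f(\xi_i)$.

Filtering $L_0/tL_{i-1}$ in two ways, we see that $L_{i-1}/tL_{i-1}$ has the same class as $E$ in the Grothendieck group. Hence $\xi_i^2=a^2$, and the relative tangent bundle of the $i$-th step has class $2\xi_i$. Integration along that step sends $\varphi(\xi_i)$ to $\sum_{\xi=\pm a}\varphi(\xi)/2\xi$.

The divisor $D_i$ is the zero scheme of $tL_{i-2}/tL_{i-1}\to L_{i-1}/L_i$, so its class is $\xi_i-\xi_{i-1}$. For $i\geq2$, the logarithmic relative tangent bundle of the $i$-th step thus has class $\xi_{i-1}+\xi_i$. We obtain $2\,y(m,n)=\int_Mc(T_M)\,\Sigma$, where
$$\Sigma=\sum_{\xi\in\{a,-a\}^n}(1+2\xi_1)\prod_{i=2}^n(1+\xi_{i-1}+\xi_i)\prod_{i=1}^n\frac{f(\xi_i)}{2\xi_i} .$$

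Reversing the order of the indices shows that the factor $1+2\xi_1$ may be replaced by $1+2\xi_n$, hence also by $1+\xi_n+\xi_1$. So $\Sigma=\operatorname{Tr}(T^n)$, where $T$ is the $2\times2$ matrix
$$T_{\xi,\xi'}=(1+\xi+\xi')\,\frac{f(\xi')}{2\xi'},\qquad \xi,\xi'\in\{a,-a\}.$$
This matrix has trace $\tau$ and determinant $\gamma$. Waring's formula for the sum of the $n$-th powers of its eigenvalues finishes the proof. ∎

## 4. The sign of $e(\bar JC_P)$

Let $\Delta_r\subset\mathbf P(S^2P)$ be the variety of elements of rank at most $r$. The variety $\Delta_4$ has dimension $4m-7$ and is smooth outside $\Delta_3$, which has codimension $m-3$ in it. By [HT], prop. 12, its degree is
$$d_m=\prod_{i=0}^{m-5}\binom{m+i}{m-4-i}\Big/\binom{2i+1}{i}.$$
This gives $d_4=1$ and
$$\frac{d_{m+1}}{d_m}=\frac{4(2m-3)(2m-5)}{m(m-1)} .$$
By induction and Stirling's formula,
$$d_m=\frac{m-1}{16(2m-3)^2(2m-5)}\binom{2m-2}{m-1}^2=\frac{2^{4m-11}}{\pi m^3}\bigl(1+O(1/m)\bigr).\tag{$**$}$$

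**Lemma 4.1.–** *Fix $i,l\ge0$ and let $m$ be large. The integral*
$$\int_M H^{4m-6-i-2l}\,a^i\,b^{2l}$$
*vanishes if $i$ is even, and is $O(d_m)$ if $i$ is odd. For $(i,l)=(1,0)$, it equals $2d_m$.*

*Proof.* The determinant defines a morphism $M\to\Delta_4$, and $H$ is the pull-back of the hyperplane class. In particular $H^{4m-6}=0$, so we may assume $s=i+2l-1\ge0$. The integral is that of $a^ib^{2l}$ over the inverse image of a general linear section $S$ of $\Delta_4$ of dimension $s$. For $m>s+3$, this section is smooth and does not meet $\Delta_3$.

A quadric of rank $4$ is a determinant in exactly two ways, up to isomorphism. They correspond to its two rulings and are exchanged by transposition. Over $S$, the space $M$ is therefore a $\mathbf P^1$-bundle over an étale double cover $\tilde S$, and $a$ has degree $1$ on the fibers. The classes $a^2$ and $b^2$ come from $\tilde S$, where the covering involution exchanges them. The integral thus vanishes for $i$ even. For $i$ odd, it equals
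$$\int_S\bigl(a^{i-1}b^{2l}+b^{i-1}a^{2l}\bigr),$$
which is $2d_m$ when $(i,l)=(1,0)$.

The bundle $G$ descends to $S$, since its dual is the subspace of $P$ spanned by the entries of $p$. For the same reason it is globally generated. Its Chern roots are $h\pm(a+b)$ and $h\pm(a-b)$, so every symmetric polynomial in $a^2,b^2$ is a universal polynomial in its Chern classes.

The Chern numbers of a nef bundle on a smooth projective variety of dimension $s$ lie between $0$ and $c_1^s$ ([DPS], cor. 2.6). Here $c_1(G)^s=2^sd_m$, and the bound follows. ∎

**Theorem 4.2.–** *Fix an integer $k\ge0$. Let $n=4m-7-k$, and let $P$ be a general subspace of dimension $m$ of $\Lambda_n$. As $m$ tends to infinity,*
$$2^{-n}\,e(\bar JC_P)=\frac12+\frac{(-4)^k}{8\pi\,k!}\,m^{k-3}\bigl(1+O(1/m)\bigr).$$

*Proof.* The condition $n\ge3m$ holds for large $m$. Allowing negative powers of $H$, write the integrand of proposition 3.2 formally as $(1+2a)H^n\Psi$, where
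$$\Psi=\frac{c(G)^m}{(1-4a^2)(1-4b^2)}\sum_j(-1)^j\frac{n}{n-j}\binom{n-j}{j}\Bigl(\frac{\gamma}{H^2}\Bigr)^j\Bigl(\frac{\tau}{H}\Bigr)^{n-2j}.$$
We have $c(G)=1+2H+\cdots$ and $\tau/H=1-H+\cdots$. The series $(\gamma/H^2)^j$ starts in degree $2j$, while its numerical coefficient is a polynomial in $n$ of degree only $j$.

For fixed $i$ and large $m$, the component $\Psi_i$ of degree $i$ is therefore a combination of a fixed finite set of monomials in $H^{\pm1},a^2,b^2$. The coefficients are polynomials in $(m,n)$ of degree at most $i$, and the part of degree $i$ in $(m,n)$ is $\bigl((2m-n)H\bigr)^i/i!$.

Since $\dim M=n+k+1$, we have
$$2\,y(m,n)=\int_MH^n\Psi_{k+1}+2\int_M aH^n\Psi_k .$$
For large $m$, no negative power of $H$ remains in these integrals. By lemma 4.1 the first one vanishes, and
$$y(m,n)=2d_m\frac{(2m-n)^k}{k!}+O(m^{k-1}d_m)=2d_m\frac{(-2m)^k}{k!}\bigl(1+O(1/m)\bigr).$$

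Replacing $(m,n)$ by $(m-j,n-j)$ replaces $k$ by $k-3j$. If $k-3j<0$, then $y(m-j,n-j)=0$: this is clear if $m-j<4$, and otherwise it follows from proposition 3.2, for reasons of degree and because the top power of $H$ vanishes. The other terms with $j\ge1$ in $(*)$ are bounded in number, and each is $O(m^{k-3}d_m)$ by the estimate above. Hence
$$e(\bar JC_P)=2^{n-1}+2d_m\frac{(-2m)^k}{k!}\bigl(1+O(1/m)\bigr).$$
It remains to use $(**)$ and $4m=n+7+k$. ∎

**Corollary 4.3.–** *For every sufficiently large $g$, there is a rational curve $C$ of arithmetic genus $g$ with a single singular point, which is unibranch, such that*
$$e(\bar JC)<-2^{4g/5}.$$
*In particular, $\bar JC$ has non-zero cohomology in odd degree and cannot be paved by affine spaces.*

*Proof.* The curve in theorem 4.2 has arithmetic genus $5m-8-k$. Choose $k\in\{5,7,9,11,13\}$ such that $g+8+k$ is divisible by $5$, and set $m=(g+8+k)/5$. Then $n=(4g-3-k)/5$, and $2^{-n}e(\bar JC_P)$ tends to $-\infty$ as $g$ grows. ∎

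**Corollary 4.4.–** *The number $e(\bar JC)$ can take both signs in a connected family of rational curves that have a single singular point, unibranch and with constant semigroup.*

*Proof.* The complements $P$ of $t^m\Lambda_n$ form an affine space. For all of them, the singularity of $C_P$ has semigroup
$$\{0\}\cup\{n,\dots,2n-m-1\}\cup\{2n,2n+1,\dots\}.$$
Take $n=4m-12$ with $m$ large. The general member has $e(\bar JC_P)<0$ by theorem 4.2. For $P=\langle1,t,\dots,t^{m-1}\rangle$, scaling $t$ defines an action of $\mathbf C^*$ on $Z(P)$. Its fixed points are the pairs of monomial subspaces in $Z(P)$. They form a finite non-empty set, so $e(\bar JC_P)>0$. ∎
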